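\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fGo}{\mathfrak{G}_\circ}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Go}{\G_\circ}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Grel}{\G_\rel}
\newcommand{\Gred}{\underline{\G}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\uC}{\underline{\C}}
\newcommand{\uom}{\underline{\omega}}
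\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\eAS}{\mathsf{eAS}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\Gauss}{\mathsf{G}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tH}{\widetilde{G^S_0}}

\title[Decoupling the null Gauss constraint]{Decoupling the null Gauss constraint:\\
A short proof of constraint reduction in Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riello and Schiavina proved that the reduction of the Gauss constraint of Yang--Mills
theory on a null cylinder $[-1,1]\times S$ is a symplectic covering of the extended
Ashtekar--Streubel phase space. We give a short proof. An off-shell change of variables
turns the constraint into the statement that one field is constant along the null
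generators, and turns bulk gauge transformations into translations of a path group.
The symplectic structure is then found by integrating its potential by parts.
The argument needs no elliptic theory and no properness hypothesis, treats Abelian and
semisimple groups together, and shows that the covering is the universal one.
The residual boundary action and its momentum map, memory, follow from the same formulas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The radiative data of a gauge field on a null hypersurface form the Ashtekar--Streubel
(AS) phase space $\hA$ \cite{AS}. In \cite{RS}, Riello and Schiavina obtain this space by
Hamiltonian reduction in stages, in the framework of \cite{RScorners}, and explain soft
symmetries as the gauge symmetries that survive a partial reduction.

Their main result, \cite[Theorem 5.2]{RS}, describes the first stage. Let
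$\Sigma=[-1,1]\times S$ be a null cylinder, $G$ the structure group, and $G^S_0$ the
identity component of $C^\infty(S,G)$. Assume that the gauge action is proper. Then the
Gauss constraint surface, divided by the group that the constraint generates, is a smooth
connected symplectic covering $\uC$ of $\hA\times T^*G^S_0$. For Abelian $G$ it is
globally symplectomorphic to $\hA\times T^*C^\infty(S,\fg)$.
The purpose of this note is to prove this theorem by a short and elementary argument.

\subsection{Specifics}
We simplify the theory \emph{before} imposing the constraint. A Wilson line and a shift of
the electric field split the whole geometric phase space into $\hA$ and a family of
two-dimensional Yang--Mills phase spaces, one for each null generator. The constraint and
the bulk gauge group involve only the second factor (Proposition \ref{prop:decoupling}).
What remains is the familiar fact that paths modulo contractible loops form the universal
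cover. The outcome is a global symplectomorphism
\[
\uC\simeq\hA\times T^*\tH ,
\]
with $\tH$ the universal covering group (Theorem \ref{thm:main}).

Four parts of the proof in \cite{RS} become unnecessary.
\begin{enumerate}[leftmargin=*]
\item There, the constraint gauge group is found by first determining all fluxes. This
uses irreducible connections, the Fredholm alternative, Hodge theory and duality of nuclear
spaces \cite[Lemmas 2.8 and 4.5, Proposition 4.6]{RS}. Here it is read off from one formula.
\item There, smoothness of the quotient rests on properness \cite[Remark 5.3]{RS}. Here it
comes from an explicit local section, and the hypothesis is dropped.
\item The computation of the dressed two-form \cite[Appendix D.5]{RS} is replaced by a
three-line computation with its potential.
\item The Abelian statement has a separate proof there, with a second dressing and winding
numbers \cite[Appendix E]{RS}. Here it is the observation that $\tH$ is then a vector space.
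\end{enumerate}
Besides ordinary differential equations and basic covering space theory, the proof of
Theorem \ref{thm:main} uses only the facts on mapping groups stated in Remark \ref{rmk:smooth}.

\subsection{A note on earlier work}
The closest work is \cite{RS}, which contains the only earlier proof known to us. The
Wilson line $V$ and the on-shell variables $(\sa,\Lambda,\se)$ below are those of
\cite[Definitions 5.11 and 5.13]{RS}. Our other tools also have a history. Reducing by a
change of variables in the symplectic potential is the method of Faddeev and Jackiw
\cite{FJ}. The behaviour of the Yang--Mills potential under field-dependent gauge
transformations is well known \cite{DF,GR,Francois}. Solving Gauss's law along one
direction by means of a Wilson line is standard in axial gauges \cite{LNT}. The path
construction of a simply connected group is classical \cite[Chapter 1]{DK}. Its symplectic
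version, which is the case $S=\{\mathrm{pt}\}$ of Theorem \ref{thm:main}, appears in
Cattaneo and Felder \cite[Section 5]{CF}. Our contribution is the off-shell splitting of the
null theory, which reduces the general case to this mechanism. The programme of \cite{RS}
has recently been extended to General Relativity \cite{HMRS}.

\subsection{Structure of the paper}
Section \ref{sec:setup} fixes the definitions. Section \ref{sec:first} states and proves the
main theorem and computes the fibre of the covering. Section \ref{sec:second} draws the
consequences for the second stage and for memory. No result of \cite{RS} or
\cite{RScorners} is used. Numbered references to \cite{RS} follow the arXiv version.

\section{Null Yang--Mills theory: geometric setup}\label{sec:setup}

\subsection{The geometric phase space}
Let $S$ be a closed connected Riemannian manifold of dimension $n-1\geq0$, and let
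$\Sigma\doteq[-1,1]\times S$, with coordinates $(u,x^i)$. A dot stands for $\partial_u$ and
$D$ for the differential along $S$. Indices are raised with the metric of $S$, and volume
forms are omitted from integrals. The superscripts $\ini$ and $\fin$ denote restriction to
$u=-1$ and $u=1$.

Let $G$ be a connected finite-dimensional Lie group whose Lie algebra $\fg$ carries a
nondegenerate invariant symmetric form $\tr(\cdot\,\cdot)$. This includes the Abelian and
semisimple groups of \cite{RS}, and as there the principal bundle is trivial. Matrix
notation is only a shorthand for adjoint actions and Maurer--Cartan forms. We write
$G^M\doteq C^\infty(M,G)$ and $\fg^M\doteq C^\infty(M,\fg)$, and $\delta$ is the
differential on field space. Symplectic means closed and weakly nondegenerate.

\begin{definition}[Phase space and constraint]
The \emph{geometric phase space} $\X$ consists of the pairs $(A,E)$ with
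$A=A_\ell\,du+A_i\,dx^i\in\Omega^1(\Sigma,\fg)$ and $E\in\fg^\Sigma$. It carries the form
$\omega\doteq\delta\theta$, where
\[
\theta\doteq\int_\Sigma\tr\big(E\,\delta A_\ell+F_\ell^i\,\delta A_i\big),
\qquad F_{\ell i}\doteq\dot A_i-\cD_iA_\ell,\qquad \cD_i\doteq D_i+[A_i,\cdot\,].
\]
The \emph{constraint surface} $\iota_\C\colon\C\hookrightarrow\X$ is the zero set of
$\Gauss\doteq\dot E+[A_\ell,E]+\cD^iF_{\ell i}$.
\end{definition}

\subsection{Gauge transformations}
An element $g\in G^\Sigma$ acts on the right by $A^g\doteq g^{-1}Ag+g^{-1}dg$ and
$E^g\doteq g^{-1}Eg$. The fields $F_\ell$ and $\Gauss$ transform like $E$, so $\theta$ and
$\C$ are invariant. The \emph{gauge group} $\G$ is the identity component of $G^\Sigma$.
We set
\[
\Grel\doteq\{g\in\G: g^\ini=g^\fin=1\},\qquad \N\doteq(\Grel)_0,\qquad \K\doteq\Grel/\N .
\]
The subgroups $\Grel$ and $\N$ are normal in $\G$. Their Lie algebra $\fg^\Sigma_\rel$
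consists of the maps that vanish on $\partial\Sigma$.

Let $\rho(\xi)$ be the vector field generated by $\xi\in\fg^\Sigma$. As $\theta$ is
invariant, $\rho(\xi)$ has Hamiltonian $-\theta(\rho(\xi))$. Integration by parts gives
\begin{equation}\label{eq:momentum}
-\theta(\rho(\xi))=\int_\Sigma\tr(\Gauss\,\xi)+\langle h,\xi\rangle,\qquad
\langle h,\xi\rangle\doteq\int_S\tr\big(E^\ini\xi^\ini-E^\fin\xi^\fin\big).
\end{equation}
The map $h$ is called the \emph{flux map}.

\begin{definition}[Constraint reduction]
Let $\fGo$ be the set of $\xi\in\fg^\Sigma$ such that $\langle h,\xi\rangle$ vanishes on all
of $\C$. The \emph{constraint gauge group} $\Go$ is the group generated by $\exp\fGo$. The
\emph{constraint-reduced phase space} is $\uC\doteq\C/\Go$, with projection $\pi_\circ$.
\end{definition}

\begin{remark}[Smoothness]\label{rmk:smooth}
We use the following standard facts \cite{KM,Michor,Wockel}. For $M$ compact, possibly with
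boundary, $G^M$ is a Fr\'echet Lie group and the pointwise exponential is a chart at the
identity. This chart restricts to a chart of the subgroup of maps equal to $1$ on given
boundary components. A curve in $G^M$, or in a space of fields on $M$, is smooth iff it is
jointly smooth on $\mathbb R\times M$. A map between Fr\'echet manifolds is smooth iff it
preserves smooth curves. In particular, the solution of an ordinary differential equation
in $u$ depends smoothly on the fields, because it depends smoothly on finite-dimensional
parameters.
\end{remark}

\section{Symplectic reduction: first stage}\label{sec:first}

\begin{definition}[Extended AS phase spaces]
Let $\hA$ be the space of connections $\sa$ on $\Sigma$ with $\sa_\ell=0$. For a Lie group
$H$ with Lie algebra $\fg^S$, let $T^*H\doteq H\times\fg^S\ni(\Lambda,\se)$ be its
densitised cotangent bundle in the left trivialisation. We equip $\hA\times T^*H$ with the
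form $\delta(\theta_\AS+\theta_H)$, where
\[
\theta_\AS\doteq\int_\Sigma\tr(\dot\sa^i\,\delta\sa_i),\qquad
\theta_H\doteq\int_S\tr(\se\,\Lambda^{-1}\delta\Lambda).
\]
The \emph{extended AS phase space} $\X_\eAS$ is the case $H=G^S_0$. For Abelian $G$, the
\emph{linearly extended} one, $\X_\eAS^{\mathsf{lin}}$, is the case $H=(\fg^S,+)$.
\end{definition}

These spaces are symplectic. Indeed,
\[
\delta\theta_\AS(X,Y)=2\int_\Sigma\tr(\dot X^iY_i)-\Big[\int_S\tr(X^iY_i)\Big]_{u=-1}^{u=1}.
\]
If this vanishes for all $Y$, then the $Y$ supported in the interior give $\dot X=0$, and
the boundary term then gives $X=0$. On left-trivialised vectors $(\xi,\eta)$ and
$(\xi',\eta')$, the form $\delta\theta_H$ equals
$\int_S\tr(\eta\xi'-\eta'\xi-\se[\xi,\xi'])$. If this vanishes for all $(\xi',\eta')$, then
varying $\eta'$ gives $\xi=0$, and varying $\xi'$ then gives $\eta=0$.

\begin{theorem}[Constraint reduction]\label{thm:main}
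The set $\C$ is a smooth submanifold of $\X$, and $\pi_\circ$ is a locally trivial bundle
over a smooth connected Fr\'echet manifold $\uC$. There is a unique two-form $\uom$ on $\uC$
with $\pi_\circ^*\uom=\iota_\C^*\omega$. It is symplectic, and there is a global
symplectomorphism
\[
(\uC,\uom)\simeq\hA\times T^*\tH .
\]
In particular, there is a symplectic covering $p\colon\uC\to\X_\eAS$. It is the universal
covering, and its deck group is $\K$. If $G$ is Abelian, then $(\uC,\uom)$ is globally
symplectomorphic to $\X_\eAS^{\mathsf{lin}}$.
\end{theorem}

The next statement contains \cite[Theorem 5.5]{RS}. It turns the inclusion in item (iv) of
that theorem into an equality, and removes the restrictions on $S$ in the Abelian case.

\begin{theorem}[The fibre]\label{thm:fibre}
One has $\K\simeq\pi_1(G^S_0)$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $G=\mathrm U(1)^t\times\mathbb R^k$, then $\K\simeq\mathbb Z^t$ for every $S$;
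\item if $S$ is a point or a circle, then $\K\simeq\pi_1(G)$;
\item if $S$ is the sphere $S^{n-1}$ with $n>2$, then $\K\simeq\pi_1(G)\oplus\pi_n(G)$.
\end{enumerate}
Thus, for simply connected $G$, the map $p$ is a symplectomorphism when $n=1,2$, and
$\K\simeq\pi_3(G)\simeq\mathbb Z^s$ for some $s\geq0$ when $S=S^2$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Consider the path group $\W\doteq\{V\in G^\Sigma:V^\fin=1\}$. For each $A_\ell$ the linear
transport equation $\dot VV^{-1}=-A_\ell$ has a unique solution $V\in\W$, the Wilson line.
By Remark \ref{rmk:smooth}, $A_\ell\mapsto V$ is a diffeomorphism $\fg^\Sigma\to\W$. The
equation says precisely that $(A^V)_\ell=0$. Given any $(A,E)\in\X$, on shell or not, define
\[
\sa\doteq A^V\in\hA,\qquad
\sm(u)\doteq\int_{-1}^u\cD_\sa^i\dot\sa_i\,du',\qquad
\se\doteq E^V+\sm\in\fg^\Sigma,
\]
where $\cD_\sa\doteq D+[\sa,\cdot\,]$. Note that $\sm$ depends on $\sa$ alone.

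\begin{proposition}[Decoupling]\label{prop:decoupling}
The map $(A,E)\mapsto(\sa,V,\se)$ is a diffeomorphism $\X\to\hA\times\W\times\fg^\Sigma$.
In these coordinates:
\begin{enumerate}[label=(\roman*)]
\item\label{it:gauss} $\Gauss=V\dot\se\,V^{-1}$;
\item\label{it:action} $g\in\G$ acts by
$(\sa,V,\se)\mapsto(\sa^{g^\fin},\,g^{-1}Vg^\fin,\,\se^{g^\fin})$, with $g^\fin$ regarded as
constant in $u$;
\item\label{it:theta} $\theta=\theta_\AS-\int_\Sigma\tr(\se\,\dot\chi)$, where
$\chi\doteq V^{-1}\delta V$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inverse is $(\sa,V,\se)\mapsto(\sa,\se-\sm)^{V^{-1}}$, and both maps are smooth.

\ref{it:gauss} Since $\sa_\ell=0$, covariance gives $V^{-1}F_{\ell i}V=\dot\sa_i$ and
$V^{-1}\Gauss V=\partial_uE^V+\cD^i_\sa\dot\sa_i=\dot\se$.

\ref{it:action} The element $g^{-1}Vg^\fin$ lies in $\W$ and takes $(A,E)^g$ to
$(\sa,E^V)^{g^\fin}$, whose connection lies in $\hA$. It is therefore the Wilson line of
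$A^g$. Finally, $\sm$ is covariant under transformations that are constant in $u$.

\ref{it:theta} Varying $\sa=A^V$ gives $V^{-1}(\delta A)V=\delta\sa-d\chi-[\sa,\chi]$. Hence
\begin{align*}
\theta&=\int_\Sigma\tr\big(-E^V\dot\chi+\dot\sa^i(\delta\sa_i-\cD_{\sa,i}\chi)\big)\\
&=\theta_\AS+\int_\Sigma\tr\big(-E^V\dot\chi+\dot\sm\,\chi\big)\\
&=\theta_\AS-\int_\Sigma\tr\big((E^V+\sm)\,\dot\chi\big).
\end{align*}
We integrated by parts first on the closed manifold $S$ and then in $u$. The second step
leaves no boundary term, because $\sm^\ini=0$ and $\chi^\fin=0$.
\end{proof}

By \ref{it:gauss}, the constraint says that $\se$ does not depend on $u$. The functions with
this property form a closed complemented subspace $\fg^S\subset\fg^\Sigma$, so $\C$ is the
submanifold
\begin{equation}\label{eq:C}
\C=\hA\times\W\times\fg^S .
\end{equation}
Put $\Lambda\doteq V^\ini$. On $\C$ the $u$-integral in \ref{it:theta} can be carried out.
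Since $\chi^\fin=0$ and $\chi^\ini=\Lambda^{-1}\delta\Lambda$, it gives
\begin{equation}\label{eq:theta}
\iota_\C^*\theta=\theta_\AS+\int_S\tr(\se\,\Lambda^{-1}\delta\Lambda).
\end{equation}
It remains to identify the group $\Go$ and its orbit space.

\begin{lemma}[Paths modulo loops]\label{lem:paths}
The homomorphism $V\mapsto\Lambda$ maps $\W$ onto $G^S_0$ with kernel $\Grel$. The projection
$\W\to\W/\N$ is a smooth principal $\N$-bundle, and $\W/\N\to G^S_0$ is the universal
covering, with deck group $\K$.
\end{lemma}

\begin{proof}
The group $\W\simeq\fg^\Sigma$ is contractible. In particular $\W\subset\G$, so the kernel
is $\Grel$. Near the identity there is the smooth section
\[
\exp\lambda\longmapsto\exp\big(\tfrac12(1-u)\lambda\big).
\]
The image is therefore an open connected subgroup of $G^S$, that is, $G^S_0$. Translating
the section, we cover $G^S_0$ by open sets $O$ over which $\W\simeq\Grel\times O$. The
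identity component $\N$ is open in $\Grel$, so $\K$ is discrete, and over $O$ the two maps
$\W\to\W/\N\to G^S_0$ read
\[
\Grel\times O\to\K\times O\to O .
\]
The first is a principal $\N$-bundle and the second is a principal $\K$-covering. Finally,
$\W/\N$ is connected, and it is simply connected by the exact sequence
$\pi_1(\W)\to\pi_1(\W/\N)\to\pi_0(\N)$, whose outer terms are trivial.
\end{proof}

\begin{lemma}[Constraint gauge group]\label{lem:Go}
Regard the centre $\fz$ of $\fg$ as a space of constant maps, and let $Z\doteq\exp\fz$. Then
$\fGo=\fz+\fg^\Sigma_\rel$ and $\Go=Z\cdot\N$.
\end{lemma}

\begin{proof}
On $\C$ one has $E^\ini=\Lambda\se\Lambda^{-1}$ and $E^\fin=\se-\sm^\fin$. Thus
\begin{equation}\label{eq:flux}
\langle h,\xi\rangle=\int_S\tr\big(\se\,(\Lambda^{-1}\xi^\ini\Lambda-\xi^\fin)\big)
+\int_S\tr(\sm^\fin\xi^\fin).
\end{equation}
The variables $\sa$, $\Lambda$, $\se$ are independent, so $\xi\in\fGo$ iff both terms vanish
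identically. The first does iff $\Lambda^{-1}\xi^\ini\Lambda=\xi^\fin$ for all
$\Lambda\in G^S_0$. Taking $\Lambda$ constant, we see that this holds iff $\xi^\ini$ and
$\xi^\fin$ are one and the same $\fz$-valued function $\zeta$. The second term is then
$-\int_\Sigma\tr(\dot\sa^iD_i\zeta)$, which vanishes for all $\sa$ iff $\zeta$ is constant.
This gives $\fGo$. Since $\exp\fg^\Sigma_\rel$ is a connected neighbourhood of $1$ in
$\Grel$, it generates $\N$, and so $\Go=Z\cdot\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $Z$ acts trivially, so $\uC=\C/\N$ by Lemma \ref{lem:Go}. By Proposition
\ref{prop:decoupling}\ref{it:action}, $\N$ acts on \eqref{eq:C} only through the left
translations $V\mapsto g^{-1}V$. By Lemma \ref{lem:paths}, $\pi_\circ$ is therefore a
principal $\N$-bundle over the connected manifold
\[
\uC=\hA\times(\W/\N)\times\fg^S=\hA\times T^*\tH ,
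\]
and $\tH\to G^S_0$ induces the universal covering $p\colon\uC\to\X_\eAS$, with deck group
$\K$. A covering homomorphism preserves Maurer--Cartan forms, so $p$ pulls the potential
$\theta_\eAS$ of $\X_\eAS$ back to the potential of $\hA\times T^*\tH$. Equation
\eqref{eq:theta} says that $\iota_\C^*\theta=\pi_\circ^*p^*\theta_\eAS$. Hence the
symplectic form $\uom\doteq p^*\delta\theta_\eAS$ satisfies
$\pi_\circ^*\uom=\iota_\C^*\omega$. It is the only such form, since $\pi_\circ$ has local
sections.

If $G$ is Abelian, then $\exp\colon\fg^S\to G^S_0$ is a homomorphism and a local
diffeomorphism onto a connected group, hence a covering. Its domain is a vector space, so
$\tH=(\fg^S,+)$ and $\uC=\X_\eAS^{\mathsf{lin}}$.
\end{proof}

\begin{remark}[Coisotropic reduction]
Since $\uom$ is nondegenerate, the kernel of $\iota_\C^*\omega$ is the vertical bundle of
$\pi_\circ$. The fibres are connected, so $\uC$ is also the space of characteristic leaves
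of $\C$.
\end{remark}

\begin{remark}[Two-dimensional Yang--Mills theory]
Put $\Pi\doteq V\se V^{-1}$. Since $V^{-1}(\delta A_\ell)V=-\dot\chi$, Proposition
\ref{prop:decoupling} can be rewritten as
\[
\theta=\theta_\AS+\int_\Sigma\tr(\Pi\,\delta A_\ell),\qquad \Gauss=\dot\Pi+[A_\ell,\Pi].
\]
So $\X$ is the symplectic product of $\hA$ and the cotangent bundle of the space of fields
$A_\ell$, and $\Gauss$ is the Gauss constraint of the two-dimensional theory, with $x\in S$
as a parameter. This identification is nonlocal in $u$. The obvious local one is not
symplectic, cf.\ \cite[Section 3.2]{RS}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:fibre}}
By Lemma \ref{lem:paths}, $\K\simeq\pi_1(G^S_0)$. In case (i) this is the kernel of
$\exp\colon\fg^S\to G^S_0$. It consists of the smooth maps from $S$ to the lattice
$\ker(\exp_G)\simeq\mathbb Z^t$, and these are constant. If $S$ is a point, then $G^S_0=G$.

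For spheres we use two classical facts, as does \cite{RS}. First, the inclusion of
$C^\infty(S,G)$ in $C(S,G)$ is a weak homotopy equivalence \cite[Appendix A.3]{Neeb}.
Second, $\pi_2(G)=0$ and $\pi_3(G)$ is free Abelian of finite rank \cite{Mimura}. For a base
point $x_0$, the map $g\mapsto(g(x_0),g(x_0)^{-1}g)$ is a homeomorphism of $C(S^{n-1},G)$
onto the product of $G$ and the space of based maps. The fundamental group of the latter is
$\pi_n(G)$. Hence $\K\simeq\pi_1(G)\oplus\pi_n(G)$ for $n\geq2$, and the remaining claims
follow. \qed

\section{Second stage and memory}\label{sec:second}

We now recover the description of the residual symmetry given in \cite[Propositions 6.2,
6.6 and 7.4, Theorems 6.10 and 7.9]{RS}. Write $\Gred\doteq\G/\Go$ and
$G_0^{\partial\Sigma}\doteq G^S_0\times G^S_0$. The second-stage quotients need not be
manifolds, and we make no claim about their regularity. Their Poisson structure is
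understood as the algebra of invariant smooth functions that admit a Hamiltonian vector
field. The \emph{superselection sector} of a coadjoint orbit $\mathcal O$ is the quotient of
the preimage of $\mathcal O$ under the momentum map, with the two-form given by orbit
reduction.

\begin{corollary}[Residual symmetry]\label{cor:second}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The group $\Gred$ is a central extension of $G_0^{\partial\Sigma}/Z$ by $\K$. The
covering $p$ is equivariant for the action
\[
(\sa,\Lambda,\se)\mapsto(\sa^{g_\fin},\,g_\ini^{-1}\Lambda g_\fin,\,\se^{g_\fin})
\]
of $G_0^{\partial\Sigma}$ on $\X_\eAS$. The actions on $\uC$ and $\X_\eAS$ are Hamiltonian,
both with momentum map \eqref{eq:flux}.
\item The map $p$ identifies $\C/\G=\uC/\Gred$ with $\X_\eAS/G_0^{\partial\Sigma}$, together
with their Poisson algebras and their superselection sectors.
\item The reduction of $\X_\eAS$ by the initial copy of $G^S_0$ at zero flux is
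$(\hA,\delta\theta_\AS)$. So is the reduction of $\uC$ by $\W/\N$. The final copy of $G^S_0$
acts on it by $\sa\mapsto\sa^g$, with momentum map
\[
\sm^\fin=\int_{-1}^1\cD_\sa^i\dot\sa_i\,du .
\]
For Abelian $G$ this is the electromagnetic memory $D^i(\sa_i^\fin-\sa_i^\ini)=E^\ini-E^\fin$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The restriction $\G\to G_0^{\partial\Sigma}$ has kernel $\Grel$. It is onto, because $\G$
contains $\W$ and the $u$-independent copy of $G^S_0$. As $\Go=Z\cdot\N$ and
$Z\cap\Grel=\{1\}$, we obtain the extension. It is central because conjugation by the
connected group $\G$ preserves each component of $\Grel$. Equivariance is Proposition
\ref{prop:decoupling}\ref{it:action}. Since $\iota_\C^*\theta=\pi_\circ^*p^*\theta_\eAS$ is
invariant, so are $p^*\theta_\eAS$ and $\theta_\eAS$. Minus their contractions with the
generators are therefore momentum maps, and by \eqref{eq:momentum} these pull back to
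$h|_\C$.

(ii) The fibres of $p$ are the orbits of $\K\subset\Gred$. Hence $p$ identifies orbits and
invariant functions. The Hamiltonian vector field of an invariant function is unique, hence
invariant, so it descends along $p$, and the brackets agree. The sectors and their two-forms
are constructed from the action, the symplectic form and the momentum map, and $p$
intertwines all three.

(iii) By \eqref{eq:flux}, the initial copy has momentum $\Lambda\se\Lambda^{-1}$. Its zero
set is $\hA\times G^S_0\times\{0\}$. There the potential restricts to $\theta_\AS$, and the
group acts simply transitively on the middle factor. The same holds on $\uC$ with $\tH$ in
place of $G^S_0$. The last claims follow by setting $\se=0$ in \eqref{eq:flux}.
\end{proof}

We have not needed to know which fluxes occur. For completeness, we determine them without
inverting a covariant Laplacian.

\begin{proposition}[On-shell fluxes]
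If $G$ is semisimple and $n\geq2$, every pair $(E^\ini,E^\fin)\in\fg^S\times\fg^S$ occurs on
$\C$. If $G$ is Abelian, a pair occurs iff $\int_SE^\ini=\int_SE^\fin$.
\end{proposition}

\begin{proof}
The pairs that occur are $(\Lambda\se\Lambda^{-1},\se-\sm^\fin)$, so it suffices to find the
range of $\sm^\fin$. In the Abelian case the range is the space of divergences. By de Rham's
theorem, these are the functions with zero integral.

In the semisimple case, take a finite sum
$\sa=\sum_{k\geq1}(\alpha_k\cos k\pi u+\beta_k\sin k\pi u)$ with
$\alpha_k,\beta_k\in\Omega^1(S,\fg)$. Then $\sa^\ini=\sa^\fin$ and
\[
\sm^\fin=2\pi\sum_kk\,[\alpha_k^i,\beta_{k,i}].
\]
Such sums form a $C^\infty(S)$-module. It contains $|\sigma|^2[X,Y]$ for all
$\sigma\in\Omega^1(S)$ and $X,Y\in\fg$. Since $\dim S\geq1$ and $S$ is compact, there are
finitely many $\sigma_j$ with $\sum_j|\sigma_j|^2>0$ everywhere. As $[\fg,\fg]=\fg$, the
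module is all of $\fg^S$.
\end{proof}

\begin{remark}
The condition $n\geq2$ cannot be dropped: if $S$ is a point, then $\sm=0$ and the two fluxes
are conjugate. Lemma \ref{lem:Go} and Theorem \ref{thm:main} hold for all $n\geq1$.
\end{remark}

\begin{thebibliography}{HMRS26}

\bibitem[AS81]{AS} A.~Ashtekar and M.~Streubel, \emph{Symplectic geometry of radiative modes
and conserved quantities at null infinity}, Proc. Roy. Soc. London A \textbf{376} (1981),
585--607.

\bibitem[CF01]{CF} A.~S. Cattaneo and G.~Felder, \emph{Poisson sigma models and symplectic
groupoids}, in: Quantization of Singular Symplectic Quotients, Progr. Math. 198,
Birkh\"auser, 2001. arXiv:math/0003023.

\bibitem[DF16]{DF} W.~Donnelly and L.~Freidel, \emph{Local subsystems in gauge theory and
gravity}, JHEP \textbf{09} (2016), 102.

\bibitem[DK00]{DK} J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie Groups}, Springer, 2000.

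\bibitem[FJ88]{FJ} L.~Faddeev and R.~Jackiw, \emph{Hamiltonian reduction of unconstrained and
constrained systems}, Phys. Rev. Lett. \textbf{60} (1988), 1692--1694.

\bibitem[Fra21]{Francois} J.~Fran\c{c}ois, \emph{Bundle geometry of the connection space,
covariant Hamiltonian formalism, the problem of boundaries in gauge theories, and the
dressing field method}, JHEP \textbf{03} (2021), 225. arXiv:2010.01597.

\bibitem[GR17]{GR} H.~Gomes and A.~Riello, \emph{The observer's ghost: a field-space
connection-form and its application to gauge theories and general relativity}.
arXiv:1608.08226.

\bibitem[HMRS26]{HMRS} O.~Hrytseniak, L.~Mrini, A.~Riello and M.~Schiavina, \emph{Reduction
and superselection of General Relativity on a null surface with boundary}. arXiv:2612.10036.

\bibitem[KM97]{KM} A.~Kriegl and P.~W. Michor, \emph{The Convenient Setting of Global
Analysis}, Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

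\bibitem[LNT94]{LNT} F.~Lenz, H.~W.~L. Naus and M.~Thies, \emph{QCD in the axial gauge
representation}, Ann. Physics \textbf{233} (1994), 317--373.

\bibitem[Mic20]{Michor} P.~W. Michor, \emph{Manifolds of mappings for continuum mechanics},
in: Geometric Continuum Mechanics, Birkh\"auser, 2020.

\bibitem[Mim95]{Mimura} M.~Mimura, \emph{Homotopy theory of Lie groups}, in: Handbook of
Algebraic Topology, North-Holland, 1995.

\bibitem[Nee02]{Neeb} K.-H. Neeb, \emph{Central extensions of infinite-dimensional Lie
groups}, Ann. Inst. Fourier \textbf{52} (2002), 1365--1442.

\bibitem[RS24]{RScorners} A.~Riello and M.~Schiavina, \emph{Hamiltonian gauge theory with
corners: constraint reduction and flux superselection}, Adv. Theor. Math. Phys. \textbf{28}
(2024). arXiv:2207.00568.

\bibitem[RS25]{RS} A.~Riello and M.~Schiavina, \emph{Null Hamiltonian Yang--Mills theory:
Soft symmetries and memory as superselection}, Ann. Henri Poincar\'e \textbf{26} (2025).
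arXiv:2303.03531.

\bibitem[Woc06]{Wockel} C.~Wockel, \emph{Smooth extensions and spaces of smooth and
holomorphic mappings}, J. Geom. Symmetry Phys. \textbf{5} (2006), 118--126.

\end{thebibliography}

\end{document}
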